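\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fsH}{H\!\!\!\!/\,}
\newcommand{\cA}{{\cal A}}

\begin{document}

\begin{center}
{\Large\bf Complete Selection Rules for RR Couplings\\[2mm] on Non-BPS Branes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine exactly which disk amplitudes of one Ramond-Ramond field and arbitrary numbers of tachyons, gauge fields and scalars vanish on $N$ coincident non-BPS D$_p$-branes, for all $N$ and $2\le p\le 9$. The Chan-Paton rule of arXiv:1307.3520 is necessary but not sufficient. We supplement it by a bound on the degree of the RR form and by a reflection rule, and we prove that every amplitude allowed by the three rules is non-zero. In particular a single non-BPS brane couples to RR potentials of degree higher than its world volume dimension, with no background field. We compute the first such coupling, which involves $C_{p+2}$, a tachyon, a gauge field and two scalars.
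\end{abstract}

\section{Introduction}

D-branes carry Ramond-Ramond (RR) charge \cite{Polchinski}. World volume fluxes couple them to RR potentials of lower degree \cite{Douglas}, and commutators of the scalars couple a stack of branes to potentials of higher degree \cite{Myers}. On a non-BPS D$_p$-brane, with $p$ odd in type IIA and even in type IIB, the RR couplings involve the tachyon \cite{Sen,Billo}. They begin with
\begin{equation}
S_{WZ}\sim\int_{\Sigma_{p+1}} C\wedge \Tr\big(DT\wedge e^{2\pi\alpha' F}\big)+\cdots .
\label{WZ}
\end{equation}

Two methods have been used to go further. Boundary string field theory gives the superconnection form of (\ref{WZ}) \cite{KL,TTU}, and localisation extends it to all open string modes when the RR field is constant \cite{HST}. The dependence on the RR momentum is obtained from the S-matrix, one amplitude at a time. Amplitudes with up to three open strings were computed in \cite{GH,H12,H13,H15,H17}. For BPS branes a classification of the couplings found at this multiplicity has recently been proposed, in part as conjectures \cite{HH}.

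At arbitrary multiplicity one has selection rules. It was shown in \cite{H13}, from the internal Chan-Paton (CP) matrices, that an amplitude with one RR field and an even number of tachyons vanishes. This parity rule goes back to Sen's orbifold construction \cite{Sen}, and Witten has derived it on any world-sheet from a boundary Majorana fermion \cite{Witten}. A further $\mathbb Z_2$ rule, based on world-sheet parity, was used in \cite{BBRS} for one RR and two NS-NS fields on a BPS brane.

All these rules are necessary conditions. They do not say whether an allowed amplitude exists, and an allowed integrand could still integrate to zero, for instance as a total derivative or because of the Gram relations in $p+1$ dimensions. In this paper we give conditions that are necessary \emph{and sufficient}, for one RR field and any number of tachyons, gauge fields and scalars. The necessary conditions follow from standard ideas. The main result is the converse, which to our knowledge has not been established beyond individual low point amplitudes.

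One consequence is that a single brane couples to the potentials $C_{p+2}$, $C_{p+4}$ and $C_{p+6}$ through open string fields alone. Related couplings of a single brane are known in the presence of NS-NS fields. Liu and Michelson pointed out derivative-driven dielectric effects in a constant $B$-field \cite{LM1}, and amplitudes of higher RR forms with two NS-NS vertex operators are given in \cite{BBRS}.

The paper is organised as follows. Section 2 states the rules. In section 3 we write the amplitude at arbitrary multiplicity and show that the rules are necessary. In sections 4 and 5 we show that certain minimal amplitudes are non-zero, for RR fields of low and high degree respectively. In section 6 we use tachyon poles and soft scalars to reach all the other allowed amplitudes.

\section{Selection rules for non-BPS amplitudes}

We set $2\alpha'=1$. There are $n_T$ tachyons, $n_A$ gauge fields and $n_\phi$ scalars, with $n_\phi=0$ if $p=9$. These $n=n_T+n_A+n_\phi$ open strings are labelled $0,\dots,n-1$ and carry $U(N)$ matrices $\lambda_i$. Their momenta lie along the brane, with $k_i^2=1$ for tachyons and $k_i^2=k_i\cdot\xi_i=0$ for massless states. The polarisation $\xi_i$ is parallel to the brane for a gauge field and transverse for a scalar. We write
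\[
s_{ij}=k_i\cdot k_j,\qquad s_S=\sum_{i<j,\ i,j\in S}s_{ij}.
\]
The RR field has momentum $P$, with $P^2=0$ and $P_\parallel=-\sum_i k_i$. Its field strength is $H=P\wedge C$ with $\iota_PC=0$, and has degree
\begin{equation}
q=p+1-2m,\qquad 1\le q\le 9 .
\end{equation}
Thus the integer $m$ labels the potential $C_{p-2m}$.

We use the internal CP matrices of \cite{H12,H13}:
\begin{align}
V_T^{(-1)}&=e^{-\varphi}e^{ik\cdot X}\,\lambda\otimes\sigma_2,\qquad
V_T^{(0)}=k\cdot\psi\, e^{ik\cdot X}\,\lambda\otimes\sigma_1,\nonumber\\
V_{A,\phi}^{(0)}&=(i\xi\cdot\partial X+k\cdot\psi\;\xi\cdot\psi)\,e^{ik\cdot X}\,\lambda\otimes I .
\label{vertex}
\end{align}
Massless vertices in the $(-1)$ picture carry $\sigma_3$. The RR vertex in the $(-\frac12,-\frac12)$ picture carries $\sigma_3\sigma_1$ and the bispinor $P_-\fsH M_p$. Here $P_-=\frac12(1-\gamma^{11})$, and $M_p$ is proportional to the product of the world volume gamma matrices.

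The projector $P_-$ splits the amplitude into two parts. We call $\cA_q(H)$ the part in which $H$ is contracted with the world volume epsilon tensor. The other part is $\pm\cA_{10-q}(*H)$. The two have opposite parity under a world volume reflection, so they cannot cancel, and it suffices to study $\cA_q$ for $1\le q\le9$. For $q=5$ the reflection exchanges self-dual and anti-self-dual forms, so imposing self-duality does not affect whether $\cA_5$ vanishes. As usual the amplitude is defined by analytic continuation. We call it \emph{non-zero} if it does not vanish identically in the complex on-shell momenta, the polarisations and the $\lambda_i$.

\medskip
\noindent\textbf{Selection rules.} \emph{Let $2\le p\le9$ and $N\geq1$. The disk amplitude $\cA_q$ is non-zero if and only if the following three conditions hold.}
\begin{enumerate}
\item[(R1)] \emph{$n_T$ is odd.}
\item[(R2)] $\displaystyle -\Big\lfloor\frac{n_\phi}{2}\Big\rfloor\le m\le\frac{n_T-1}{2}+n_A+\Big\lfloor\frac{n_\phi}{2}\Big\rfloor .$
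\item[(R3)] \emph{If $N=1$ or $n\le2$, then $m+n_A$ is even.}
\end{enumerate}

Rule (R1) is the rule of \cite{H13}. It holds because the internal trace is $\Tr(\sigma_3\sigma_1\sigma_2\sigma_1^{n_T-1})$ for $n_T\geq1$ and $\Tr(\sigma_3\sigma_1\sigma_3)=0$ for $n_T=0$. From now on $n_T=2t+1$ and string $0$ is a tachyon.

The table lists the values of $m$ for which some sample amplitudes are non-zero, subject to $1\le q\le 9$.
\begin{center}
\begin{tabular}{l|c|c}
open strings & $N\ge2$ & $N=1$\\ \hline
$T$ or $T\phi$ & $0$ & $0$\\
$TA$ & $1$ & $1$\\
$TA\phi$ & $0,1$ & $1$\\
$TAA$ & $0,1,2$ & $0,2$\\
$TA\phi\phi$ & $-1,0,1,2$ & $-1,1$\\
$T\phi\phi\phi\phi$ & $-2,-1,0,1,2$ & $-2,0,2$\\
$TTTTT$ & $0,1,2$ & $0,2$
\end{tabular}
\end{center}
The rows $T\phi$ and $TA\phi$ for $N\ge 2$ agree with the explicit amplitudes of \cite{H13}.

\section{The $C-T^{n_T}-A^{n_A}-\phi^{n_\phi}$ amplitude}

\subsection{The correlator}

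We put the RR vertex at the centre of the unit disk and the open strings at angles $\theta_i$. String $0$ is fixed at $\theta_0=0$ in the $(-1)$ picture. The others are in the $0$ picture, with $0<\theta_i<2\pi$. The ghost and superghost correlators are then constant. Define
\begin{equation}
L(\theta)=\ln\Big|2\sin\frac\theta2\Big|=-\sum_{k\ge1}\frac{\cos k\theta}{k},\qquad
G(\theta)=L'(\theta)=\frac12\cot\frac\theta2=\sum_{k\ge1}\sin k\theta ,
\label{LG}
\end{equation}
and write $L_{ij}$, $G_{ij}$ for their values at $\theta_i-\theta_j$. The exponentials give
\[
K=\exp\sum_{i<j}s_{ij}L_{ij}.
\]

The spin fields make $\psi$ periodic on the circle. Its zero modes are gamma matrices, and Wick's theorem expresses any correlator through the propagator $G$ and antisymmetrised products of gamma matrices. This is the Wick-like rule of \cite{Kos,LM2}. To implement it we write $\psi=\chi+\hat\psi$ with constant Grassmann variables $\chi^\mu$. We also introduce a Gaussian field $Y$ for the mutual contractions of $i\partial X$:
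\begin{equation}
\langle\hat\psi^\mu(\theta_i)\hat\psi^\nu(\theta_j)\rangle=\eta^{\mu\nu}G_{ij},\qquad
\langle Y^\mu(\theta_i)Y^\nu(\theta_j)\rangle=-\eta^{\mu\nu}G'_{ij}=\eta^{\mu\nu}\big(G_{ij}^2+\tfrac14\big).
\end{equation}
After contraction with the exponentials, the $0$ picture vertices (\ref{vertex}) become
\begin{equation}
O_i=\begin{cases}
k_i\cdot\psi(\theta_i)&\text{(tachyon)},\\[1mm]
\sum_{j\ne i}\xi_i\cdot k_j\,G_{ij}+\frac i2\,\xi_i\cdot P_\perp+\xi_i\cdot Y(\theta_i)+k_i\cdot\psi(\theta_i)\,\xi_i\cdot\psi(\theta_i)&\text{(massless)}.
\end{cases}
\end{equation}
The amplitude is therefore determined by
\begin{equation}
\Omega(\chi)=\int\prod_{i=1}^{n-1}d\theta_i\;\Lambda(\theta)\,\varepsilon(\theta)\,K\,\big\langle O_1\cdots O_{n-1}\big\rangle ,
\label{master}
\end{equation}
with no self-contractions. Here $\Lambda$ is the trace of the $\lambda_i$ in their order around the circle. The sign $\varepsilon=\prod\sgn(\theta_j-\theta_i)$, taken over pairs of tachyons with $1\le i<j$, comes from reordering their fermions.

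To get the amplitude one replaces each $\chi^\mu$ by a fixed multiple of $\gamma^\mu$, antisymmetrises, and traces with $P_-\fsH M_p$. Consider a monomial with $r_\parallel$ parallel and $r_\perp$ transverse $\chi$'s. It selects, with a non-zero coefficient, the component of $H$ that has those transverse indices and the $p+1-r_\parallel$ complementary parallel indices. Hence it contributes to $\cA_q$ only when
\begin{equation}
r_\parallel-r_\perp=2m .
\label{degree}
\end{equation}

As a check, for $n=2$ the integral in (\ref{master}) is $Z(s_{01})$, where
\begin{equation}
w_a(\theta)=\Big|2\sin\frac\theta2\Big|^a,\qquad
Z(a)=\int_0^{2\pi}w_a\,d\theta=2^{a+1}\sqrt\pi\,\frac{\Gamma(\frac{1+a}2)}{\Gamma(1+\frac a2)} .
\end{equation}
With $s_{01}=-2u-\frac12$ we recover the ratio $\Gamma(\frac14-u)/\Gamma(\frac34-u)$ of the $CT\phi$ amplitude in \cite{H13}.

\subsection{Necessity of the rules}

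Take a term in (\ref{master}) in which $\rho_A$ gauge vertices and $\rho_\phi$ scalar vertices contribute their fermion bilinears. Let it have $c_\parallel$ parallel and $c_\perp$ transverse fermion contractions. Counting fermions gives
\begin{equation}
2t+2\rho_A+\rho_\phi=r_\parallel+2c_\parallel,\qquad \rho_\phi=r_\perp+2c_\perp .
\end{equation}
With (\ref{degree}) this implies $-n_\phi\le2m\le2t+2n_A+n_\phi$, which is (R2).

It also implies $c_\parallel-c_\perp=t+\rho_A-m$. Each of the other $n_A-\rho_A$ gauge vertices either gives one factor $G$ or is paired with another one through the even function $G'$. The other scalar vertices give even functions. So under the reflection $\theta_i\to2\pi-\theta_i$ the term acquires the sign $(-1)^{t+n_A+m}$. The factor $K$ is even, and $\varepsilon$ acquires $(-1)^{t(2t-1)}=(-1)^t$. The colour ordered amplitudes thus obey
\begin{equation}
\cA_q(0,1,\dots,n-1)=(-1)^{m+n_A}\,\cA_q(0,n-1,\dots,1).
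\end{equation}
If $N=1$ or $n\le2$, the trace $\Lambda$ is unchanged by the reflection, and (R3) follows.

\subsection{Singularities}

The integrand of (\ref{master}) is a sum of terms $\Lambda\varepsilon K\prod G_{ij}$. For one such term, let $g_S$ be the number of factors $G_{ij}$ with $i,j\in S$, and for $|S|\geq2$ put
\[
\nu_S=s_S+|S|-1-g_S .
\]
We need two standard facts, in which the $s_{ij}$ are regarded as independent variables.

\begin{enumerate}
\item[(P1)] The integral is meromorphic, with at most simple poles on the hyperplanes $\nu_S=0,-1,-2,\dots$. For each ordering the residue at $\nu_S=0$ is a product of two integrals. One is over the relative positions of the points of $S$ on a line, modulo scale. In the other, $S$ is merged into a single point.
\item[(P2)] If $\Lambda\varepsilon$ does not jump when $\theta_i$ crosses $\theta_j$, the poles in $s_{ij}$ occur only at odd integers. If it jumps and the term has one factor $G_{ij}$, the residue at $s_{ij}=0$ is given by the jump. When $i$ is massless the jump is the commutator of $\lambda_i$ and $\lambda_j$.
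\end{enumerate}

To prove (P1) we use nested sectors as in \cite{Speer}. Cut the circle at the largest gap between neighbouring points, cut the resulting chain at its largest gap, and continue in each piece. For every chain $S$ so obtained, let $x_S\in[0,1]$ be its largest gap divided by the gap whose removal produced $S$. Each chord is then a monomial in the $x_S$ times a smooth positive function. The integrand, including the Jacobian, is $\prod_S x_S^{\nu_S-1}$ times a smooth function. Taylor expansion in the $x_S$ gives (P1).

For (P2), put $x=\theta_i-\theta_j$. Near $x=0$ the rest of the integrand is $|x|^{s_{ij}}$ times a Laurent series in $x$. If there is no jump, odd powers cancel between the two sides, and even powers give poles at odd $s_{ij}$. If there is a jump, the term $|x|^{s_{ij}}/x$ gives the jump divided by $s_{ij}$.

\section{The extremal amplitudes for $q\le p+1$}

Let $n_\phi=2f$, and let $m=t+n_A+f$ saturate the upper bound in (R2). We show that the amplitude is non-zero for $N=1$ if $t+f$ is even, and for $N=2$ if $t+f$ is odd.

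Equation (\ref{degree}) forces $r_\perp=0$ and $r_\parallel=2m$. So every massless vertex contributes its bilinear, all parallel fermions are $\chi$'s, and all transverse fermions are contracted. Giving all scalars the same unit polarisation, we find
\begin{equation}
\Omega=\pm I(s)\prod_{i\ge1}k_i\cdot\chi\prod_{\rm gauge}\xi_i\cdot\chi,\qquad
I(s)=\int\prod_i d\theta_i\,\omega\,K,\qquad \omega=\Lambda\,\varepsilon\,\Pf(G_{ij})_{\rm scalars}.
\end{equation}

Consider first the tensor factor. We have $n+n_A=2m+1\le p+1$, because $q\ge1$. There is thus room to realise any $s_{ij}$ with a non-degenerate Gram matrix, and to choose the gauge polarisations orthonormal and orthogonal to all $k_i$. The only constraint arises for $p=9$, where $P^2=0$ gives
\begin{equation}
\sum_{i<j}s_{ij}=-\frac{n_T}{2}.
\label{p9}
\end{equation}
Let $E$ be the span of the $k_i$ and the gauge polarisations. Take $C$ to be the wedge product of a basis of the orthogonal complement of $E$ in the world volume. It has degree $q-1$ and obeys $\iota_PC=0$. The amplitude is $I(s)$ times a non-zero multiple of
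\[
k_0\wedge\dots\wedge k_{n-1}\wedge\bigwedge_{\rm gauge}\xi_i\wedge C\ne0 .
\]
It remains to show that $I(s)$ does not vanish identically.

Under the reflection, $\varepsilon\Pf(G_{ij})$ acquires the sign $(-1)^{t+f}$. If $t+f$ is even we take $N=1$ and $\Lambda=1$. If it is odd, then $n\ge3$. We give three of the strings the Pauli matrices $\tau_1,\tau_2,\tau_3$ of $U(2)$ and all the others the identity. Then $\Lambda=\pm2i$ according to the cyclic order of these three, so $\Lambda$ is odd. In both cases $\omega$ is even. It is not the zero function, since the Pfaffian, if present, has a non-zero leading singularity when the scalars collide in pairs.

For $p\le8$ put $s_{ij}=2+iy_{ij}$ with real $y_{ij}$. Then $I$ is the Fourier transform in $y$ of a finite measure, namely the image of $\omega\,K|_{y=0}\prod d\theta_i$ under the map $\theta\mapsto(L_{ij})$. The chord lengths determine the points up to the reflection. Since $\omega$ is even, the two preimages add, and the image measure is non-zero. By the uniqueness theorem for Fourier transforms, $I$ is not identically zero.

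For $p=9$ there are no scalars and $\omega$ is bounded. Also $q\le9$ gives $m\ge1$, so $n\ge2$. If $n=2$, then $I=Z(-\frac12)\ne0$. If $n\ge3$, we put
\[
s_{ij}=-\frac{n_T}{n(n-1)}+iy_{ij},\qquad \sum_{i<j}y_{ij}=0,
\]
which solves (\ref{p9}). The integral converges absolutely, since $n_T|S|<2n(n-1)$ gives $\operatorname{Re}\nu_S>0$ for all $S$. Now the Fourier transform sees the chord lengths only up to a common factor. That factor is fixed, because any three of the points form a triangle of circumradius one. So the same argument applies.

\section{The $C-T-\phi^{2l}$ and $C-T-A-\phi^{2l}$ amplitudes for $q>p+1$}

We now take $m=-l<0$, one tachyon, and $2l$ scalars labelled $1,\dots,2l$. The conditions $q=p+1+2l\le9$ and $p\ge2$ give $l\le3$. We show that the following amplitudes are non-zero:
\begin{enumerate}
\item[(a)] $CT\phi^{2l}$ for $N=2$;
\item[(b)] $CT\phi^{4}$ for $N=1$;
\item[(c)] $CTA\phi^{2l}$ for $N=1$ and $l=1,3$.
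\end{enumerate}
The argument of section 4 is not available here. The integrand depends on the $s_{ij}$, and there can be more momenta than world volume dimensions. We shall use momenta that span at most three dimensions, so that the results hold for all $p\geq 2$.

\subsection{The integrals}

Equation (\ref{degree}) forces $r_\perp=2l$ and $r_\parallel=0$. So $\Omega$ is $\pm\prod_{i=1}^{2l}\xi_i\cdot\chi$ times a scalar integral. Since $2l+1\le9-p$, we can take the $\xi_i$ orthonormal and orthogonal to $P_\perp$. The choice $C=(*_\parallel P_\parallel)\wedge\xi_1\wedge\dots\wedge\xi_{2l}$ obeys $\iota_PC=0$ and gives a tensor factor proportional to $P_\parallel^2$. This will be non-zero in all the kinematics below.

Put $M_{ij}=s_{ij}G_{ij}$, and let $M^{(j)}$ be this antisymmetric matrix restricted to the labels $\{0,\dots,2l\}\setminus\{j\}$. Without a gauge field the integral is
\begin{equation}
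J_l=\int\prod_i d\theta_i\,\Lambda\,K\,\Pf M^{(0)} .
\end{equation}
With one abelian gauge field, labelled $A$, and with $e_j=\xi_A\cdot k_j$, it is
\begin{equation}
\tilde J_l=\sum_{j=0}^{2l}(-1)^je_j\int\prod_i d\theta_i\,K\,G_{Aj}\,\Pf M^{(j)} .
\label{Jt}
\end{equation}

To derive (\ref{Jt}), let $\Psi_i=k_i\cdot\hat\psi(\theta_i)$, so that $\langle\Psi_i\Psi_j\rangle=M_{ij}$. The $e_0$ term is immediate. For $j\ge1$ the two parts of the gauge vertex give
\[
e_jG_{Aj}\,\langle\Psi_1\cdots\Psi_{j-1}(\Psi_j+\Psi_A)\Psi_{j+1}\cdots\Psi_{2l}\rangle .
\]
If the bracket is replaced by the sum of all the $\Psi$'s, including $\Psi_0$, its contraction with $\Psi_k$ is $\pm\partial_{\theta_k}\ln K$. No other factor in that Wick term depends on $\theta_k$, so the result is a total derivative. Terms with a repeated $\Psi_k$ vanish by antisymmetry. Hence $\Psi_j+\Psi_A$ may be replaced by $-\Psi_0$, which gives (\ref{Jt}).

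In every term of $J_l$ and $\tilde J_l$ the factors $G$ sit on disjoint pairs, so $g_S\le\lfloor|S|/2\rfloor$. By (P1) the only possible poles near the region $\operatorname{Re}s_{ij}\ge0$ are at $s_{ij}=0$ for these pairs. For $N=1$ they are absent by (P2). For $N=2$ they are cancelled by the factors $s_{ij}$ in the Pfaffian. So $J_l$ and $\tilde J_l$ are holomorphic near this region, and we may test them at points where some $s_{ij}$ vanish.

We split the scalars into two groups of $l$, with positions $\theta_i$ and $\theta'_j$ and momenta $a_iv$ and $b_j\bar v$. Here $a_i,b_j>0$ and
\begin{equation}
v^2=\bar v^2=0,\qquad v\cdot\bar v=\kappa,\qquad k_0\cdot v=k_0\cdot\bar v=1 .
\label{kin}
\end{equation}
The Gram determinant of $k_0,v,\bar v$ is $\kappa(2-\kappa)$. For small $\kappa\neq0$ we can therefore give the gauge field the momentum $a_Av$ and a polarisation with $\xi_A\cdot v=\xi_A\cdot\bar v=0$ and $e_0=1$.

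\subsection{The non-abelian amplitude}

For (a) we take $\bar v=v$, so that $\kappa=0$. We give the first group the matrix $\tau_1$, the second group $\tau_2$, and the tachyon $\tau_3^{\,l}$. By (P2) each factor $M_{ij}$ merges two scalars and replaces their matrices by the commutator, as in the Myers term. Only pairs with one member from each group survive, and each gives $\pm2i\tau_3$ with a common sign. Therefore
\begin{equation}
J_l=\pm2\,(2i)^l\det\big[Z(a_i+b_j)\big]_{i,j=1}^l .
\end{equation}
For distinct $a_i=b_i$ this is the Gram determinant of the linearly independent functions $w_{a_i}$, so it is non-zero.

\subsection{The abelian amplitudes}

For $N=1$ the kinematics (\ref{kin}) gives $J_l=\pm\kappa^l\prod_ia_ib_i\,\Phi_l$ and $\tilde J_l=\pm\kappa^l\prod_ia_ib_i\,\tilde\Phi_l$, where
\begin{equation}
\Phi_l=\int K\det\big[G(\theta_i-\theta'_j)\big],\qquad
\tilde\Phi_l=\int K\,G(\theta_A)\det\big[G(\theta_i-\theta'_j)\big].
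\end{equation}
These are holomorphic at $\kappa=0$, where $K$ is a product of even functions $w_a$, one for each point. Each power of $\kappa$ brings a factor $a_ib_jL(\theta_i-\theta_j')$ or $a_Ab_jL(\theta_A-\theta'_j)$. In the Taylor coefficients $G$ is a principal value, this being the limit of $|x|^s/x$ as $s\to0$.

Draw an edge for each $G$ or $L$ that joins two integrated points. The integral factorises over the connected components. A component with an odd number of factors $G$, counting $G(\theta_A)$, vanishes by reflection. We shall use
\[
h_a(\theta)=\mathrm{PV}\!\int G(\theta-\theta')\,w_a(\theta')\,d\theta',\qquad
(F_1,F_2)=\iint F_1(\theta)L(\theta-\theta')F_2(\theta')\,d\theta\,d\theta' .
\]
By (\ref{LG}), convolution with $G$ sends $\cos k\theta$ to $\pi\sin k\theta$, and $(\sin k\theta,\sin k'\theta)=-\pi^2\delta_{kk'}/k$.

For (b), the two pairs in each term of the determinant must be joined by an $L$. Integrating over the two end points of the resulting chain gives $\Phi_2=\kappa Q+O(\kappa^2)$, with
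\begin{equation}
Q(a_1,a_2;b_1,b_2)=\sum_{i,j=1}^2(-1)^{i+j}a_ib_j\,\big(w_{a_i}h_{b_{3-j}},\,w_{b_j}h_{a_{3-i}}\big).
\end{equation}
Take $a_1=b_1=2$ and $a_2=b_2=4$. From $w_2=2-2\cos\theta$ and $w_4=6-8\cos\theta+2\cos2\theta$ we obtain
\begin{align*}
w_2h_2&=\pi(-4\sin\theta+2\sin2\theta),\\
w_2h_4&=\pi(-18\sin\theta+12\sin2\theta-2\sin3\theta),\\
w_4h_2&=\pi(-10\sin\theta+8\sin2\theta-2\sin3\theta),\\
w_4h_4&=\pi(-48\sin\theta+44\sin2\theta-16\sin3\theta+2\sin4\theta).
\end{align*}
Hence
\begin{align}
Q(2,4;2,4)&=4(w_2h_4,w_2h_4)+16(w_4h_2,w_4h_2)-16(w_2h_2,w_4h_4)\nonumber\\
&=-\pi^4\Big(4\cdot\frac{1192}{3}+16\cdot\frac{400}{3}-16\cdot236\Big)=\frac{160\,\pi^4}{3}\ne0 ,
\label{Q}
\end{align}
which proves (b).

For (c) there are $l+1$ odd components at $\kappa=0$, namely the gauge field and the $l$ pairs. At lowest order they are joined two by two by $(l+1)/2$ factors $L$. The gauge field is joined to some $\theta_j'$. Since $a_AGw_{a_A}=w'_{a_A}$, integration by parts turns its integral into $h_{a_A}(\theta'_j)$. Expanding the determinant along the column $j$ we get
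\begin{equation}
\tilde\Phi_l=-\kappa^{\frac{l+1}2}\int h_{a_A}\,D\,d\theta+O\big(\kappa^{\frac{l+3}2}\big),\qquad
D=\sum_{i,j=1}^l(-1)^{i+j}\,b_j\,Q_{ij}\,w_{b_j}h_{a_i}.
\end{equation}
For $l=1$ we have $Q_{11}=1$. For $l=3$, $Q_{ij}$ is $Q$ evaluated on the parameters left after removing $a_i$ and $b_j$.

Take $a_i=b_i=2i$. Then $D$ is a sine polynomial of degree at most $2l$. Only $i=j=l$ contributes to $\sin2l\theta$, with coefficient $4\pi l\,Q_{ll}$. This is non-zero, by (\ref{Q}) when $l=3$. The functions $h_2,h_4,\dots,h_{4l}$ span the sine polynomials of degree at most $2l$, so one of them is not orthogonal to $D$. This proves (c).

\subsection{The coupling of a single brane to $C_{p+2}$}

For $l=1$ we can give the leading term in general kinematics. With $A=3$, equation (\ref{Jt}) reads
\begin{equation}
\tilde J_1=\int d^3\theta\,K\,\big(e_0s_{12}G_{12}G_{30}+e_1s_{20}G_{20}G_{31}+e_2s_{01}G_{01}G_{32}\big).
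\end{equation}
We expand around $s_{ij}=0$, where $P_\parallel^2=k_0^2$. This is the tachyon expansion of \cite{GH,H13}. The integral is holomorphic there, so it gives contact terms only.

By rotation invariance any one of the four points may be the fixed one. In $\int KG_{12}G_{30}$ every point must then be joined to the other pair by an $L$, since otherwise it is integrated against an odd function. At lowest order this leaves $L_{02}L_{13}$ and $L_{01}L_{23}$, which contribute with opposite signs. The convolution of $G$ with $L$ is $-\pi\sum_k\sin(k\theta)/k$, and its square integrates to $\pi^3\zeta(2)$. Thus
\[
\int d^3\theta\,K\,G_{12}G_{30}=\frac{\pi^5}{6}(s_{02}s_{13}-s_{01}s_{23})+O(s^3).
\]
In terms of the gauge invariant quantities $F_{ij}=s_{3i}e_j-s_{3j}e_i$, the three terms add up to
\begin{equation}
\tilde J_1=-\frac{\pi^5}{6}\big(s_{02}s_{12}F_{01}+s_{01}s_{02}F_{12}+s_{01}s_{12}F_{20}\big)+O(e\,s^4).
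\end{equation}
Up to the overall normalisation, this is the amplitude of the coupling
\begin{equation}
\int d^{p+1}\sigma\,\epsilon^{a_0\cdots a_p}H_{ij\,a_0\cdots a_p}F^{ab}
\Big(\partial_a\partial_c\phi^i\,\partial_b\partial_d\phi^j\,\partial^c\partial^dT
+2\,\partial_a\partial_cT\,\partial_b\partial_d\phi^i\,\partial^c\partial^d\phi^j\Big).
\label{new}
\end{equation}
It exists on a single non-BPS brane for $2\le p\le6$, although all commutators vanish there. By (R2) and (R3), no amplitude of one RR field with fewer tachyons, gauge fields and scalars couples a single brane to $C_{p+2}$.

\section{Tachyon poles and soft scalars}

We now show that a non-zero amplitude $\cA^{\rm old}$ stays non-zero, with the same $m$, when we add two tachyons, two gauge fields or one scalar. The new strings carry the identity matrix, so $N$ is unchanged. We also show that one gauge field can be added by passing from $N=1$ to $N=2$. Being non-zero is an open condition, so we may start from generic momenta, at which no $s_S$ is an integer.

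\subsection{Tachyon poles}

Let $k_*$ be the momentum of string $0$ in $\cA^{\rm old}$. We replace this string by a cluster $S$ consisting of string $0$ and the new strings, and we approach the pole at which the total momentum of $S$ is $k_*$. The momenta inside $S$ are taken generic. For a cluster $S=\{0,1,2\}$ we write
\[
\alpha=s_{01},\qquad\beta=s_{02},\qquad\gamma=s_{12}.
\]
On the pole two of these remain independent, as for any four point function in three or more dimensions. By (P1) the residue is $\cA^{\rm old}$ times a factor $R$. So the new amplitude is non-zero as soon as $R$ is.

\emph{Two tachyons.} The pole is at $\alpha+\beta+\gamma=-1$. It comes only from the contraction $\gamma G_{12}$, which has $g_S=1$. Let $x,y$ be the positions of the new tachyons relative to string $0$, with negative values meaning angles near $2\pi$. Then $\varepsilon$ is multiplied by $\sgn(xy)\sgn(y-x)$. Fixing the scale by $y=\pm1$ gives, up to an overall sign,
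\begin{align}
R_{TT}&=2\gamma\int_{-\infty}^\infty dx\,\sgn(x)\,|x|^\alpha|1-x|^{\gamma-1}\nonumber\\
&=2\left[\frac{\Gamma(1+\alpha)\Gamma(1+\gamma)}{\Gamma(-\beta)}+\frac{\Gamma(1+\beta)\Gamma(1+\gamma)}{\Gamma(-\alpha)}+\frac{\Gamma(1+\alpha)\Gamma(1+\beta)}{\Gamma(-\gamma)}\right].
\end{align}
This is the familiar four tachyon amplitude. Its symmetry in $\alpha,\beta,\gamma$ checks the signs in (\ref{master}). It equals $4$ at $\gamma=0$, so it is not identically zero.

\emph{Two gauge fields.} The pole is at $\alpha+\beta+\gamma=0$ and comes from the terms with $g_S=2$. Take $k_0,k_1,k_2$ in a three dimensional subspace, and let $\xi_1=\xi_2=\xi$ be the unit vector in it orthogonal to $k_1$ and $k_2$. Then $(\xi\cdot k_0)^2=1-2\alpha\beta/\gamma$. The relevant terms are $(1-\gamma)G_{12}^2+(\xi\cdot k_0)^2G_{10}G_{20}$, and they give
\begin{align}
R_{AA}&=2\int_{-\infty}^\infty dx\,|x|^\alpha|1-x|^\gamma\left[\frac{1-\gamma}{(1-x)^2}+\frac{1-2\alpha\beta/\gamma}{x}\right]\nonumber\\
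&=2(\gamma-\alpha\beta)\left[\frac{\Gamma(\alpha)\Gamma(\gamma)}{\Gamma(1-\beta)}+\frac{\Gamma(\beta)\Gamma(\gamma)}{\Gamma(1-\alpha)}+\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(1-\gamma)}\right].
\end{align}
This has residue $-4$ at $\alpha=-1$, so it is not identically zero either.

\emph{One gauge field.} Suppose $\cA^{\rm old}$ is non-zero for $N=1$ and has at least two open strings. Give $\tau_3$ to the tachyon of momentum $k_*$ and to one other string, and the identity to the rest. Then $\Lambda=2$, so this $U(2)$ amplitude is also non-zero. Now replace that tachyon by a tachyon with matrix $\tau_1$ and a gauge field with matrix $\tau_2$. The term $\xi_1\cdot k_0\,G_{10}$ has a pole at $s_{01}=0$. By (P2) its residue is proportional to $\xi_1\cdot k_0\,[\tau_1,\tau_2]=2i\,\xi_1\cdot k_0\,\tau_3$. On the pole $\xi_1=k_0$ is an allowed polarisation and has $\xi_1\cdot k_0=1$. So the new amplitude is non-zero for $N=2$.

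\subsection{Soft scalars}

For $p\le8$ add a scalar with the identity matrix, polarisation $\xi$ and momentum $\delta\,k$, and let $\delta\to0$, with $P$ and $H$ varying continuously. The terms from its fermion bilinear are proportional to $\delta$. The terms from $\xi\cdot Y$ contain $G'$, and become proportional to $\delta$ after integration by parts in the position of the new scalar.

By (P1) the only poles that could compensate this factor are those at $\delta\,k\cdot k_j=0$. They are absent by (P2). Only the term $\frac i2\xi\cdot P_\perp$ survives, and
\begin{equation}
\cA^{\rm new}\longrightarrow i\pi\,(\xi\cdot P_\perp)\,\cA^{\rm old}.
\end{equation}
This is the Taylor expansion of the RR field in the position of the brane. For generic momenta $P_\perp^2=-P_\parallel^2\ne0$, so $\xi$ can be chosen to make the limit non-zero.

\subsection{Sufficiency of the rules}

Let $(t,n_A,n_\phi,m)$ obey (R1)--(R3). An amplitude that is non-zero for $U(N)$ is non-zero for all larger $N$, by embedding the matrices as a block. So it is enough to show that the amplitude is non-zero for $N=1$ when $m+n_A$ is even, and for $N=2$ when $m+n_A$ is odd and $n\ge3$. There are three cases.

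\emph{Case $m\ge n_A$.} By (R2) we can choose $0\le t'\le t$ and $0\le f'\le\lfloor n_\phi/2\rfloor$ with $t'+f'=m-n_A$. The amplitude with $2t'+1$ tachyons, $n_A$ gauge fields and $2f'$ scalars is extremal. By section 4 it is non-zero for $N=1$ if $m+n_A$ is even and for $N=2$ otherwise. We then add tachyon pairs and scalars.

\emph{Case $0\le m<n_A$.} The extremal amplitude $CTA^m$ is non-zero for $N=1$. Adding tachyon pairs, gauge field pairs and scalars reaches the required amplitude if $m+n_A$ is even. If $m+n_A$ is odd, we reach the abelian amplitude with $n_A-1$ gauge fields. It has $n-1\ge2$ open strings, so the last gauge field can be added for $N=2$.

\emph{Case $m=-l<0$.} By (R2), $n_\phi\ge2l$. If $l+n_A$ is even, we start from (b) for $l=2$ or from (c) for $l=1,3$, and add tachyon pairs, gauge field pairs and scalars. If $l+n_A$ is odd and $n_A\ge1$, we add one gauge field to the abelian amplitude with $n_A-1$ gauge fields. If $l$ is odd and $n_A=0$, we start from (a) and add tachyon pairs and scalars.

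This completes the proof of the selection rules.

\section{Conclusions}

We have classified the vanishing disk amplitudes of one RR field with tachyons, gauge fields and scalars on non-BPS D$_p$-branes, for $2\le p\le9$, any number of branes and any multiplicity. Besides the Chan-Paton rule of \cite{H13} there are exactly two further rules, the bound (R2) on the RR degree and the reflection rule (R3). Every amplitude that passes all three is non-zero, so no other selection rule in terms of $N$, $p$, $q$ and the numbers of open strings can exist for this class.

Many of the allowed amplitudes have no counterpart in the Wess-Zumino and Myers terms. A single brane couples to $C_{p+2}$ through $TA\phi^2$, to $C_{p+4}$ through $T\phi^4$ and to $C_{p+6}$ through $TA\phi^6$, whenever these potentials propagate. The first of these couplings is given in (\ref{new}).

Our results are at disk level. We have not treated $p\le1$, where the gauge field has no physical polarisation. Nor have we treated the amplitudes with fermions or additional closed strings, for which \cite{H13,Witten} give necessary conditions. The corresponding converse statements remain open.

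\end{document}
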